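\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\poly}{\operatorname{poly}}

\title{A Short Shattering Argument\\ for the Distributed Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a polynomial criterion, the Fischer--Ghaffari theorem reduces the distributed Lov\'asz Local Lemma (LLL), in $O(d^2)$ rounds, to deterministic LLL on instances of polylogarithmic size. Ghaffari, Halld\'orsson, Maus and Nolin recently found a gap in its proof and repaired it.

We give a shorter, self-contained proof of the repaired theorem. The algorithm draws the variables one at a time, rejects a value that makes an event too likely, and draws nothing further next to a rejected variable. The analysis keeps the known comparison with a full random assignment, but needs no reduction to fair coins, no theory of sampling processes, and no external coloring or resampling algorithm. It applies to arbitrary distributions and lowers the exponent in the criterion from $9$ to $6$.
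\end{abstract}

\section{Introduction}

A theorem on which many others rest should have a proof that can be checked in one sitting. The theorem of Fischer and Ghaffari~\cite{FG17} on the distributed LLL is of this kind. Together with~\cite{CP19}, it yields a gap in the randomized complexities of locally checkable problems, and the recent $\poly(\log\log n)$-round LLL algorithm~\cite{FGHMN26} calls on it for small degrees.

The theorem is proved by \emph{shattering}. A randomized pre-shattering phase sets most of the variables, and a deterministic post-shattering phase sets the others. The first phase has to guarantee that
\begin{quote}
$(*)$ the unset variables again form an LLL instance, and with high probability all its components are small.
\end{quote}
The original proof of $(*)$ treated distant events as independent. Ghaffari, Halld\'orsson, Maus and Nolin~\cite{GHMN26} showed that they are not, and gave a new proof. It approximates all variables by fair coins, develops a calculus of adaptive sampling processes, and passes the resulting bound to a general shattering lemma. It also invokes a deterministic coloring algorithm and, for large degrees, a resampling algorithm. In this note, we show that most of this machinery can be left out.

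\subsection{Our Contribution}

\paragraph{A shorter proof.}
The whole argument is in Sections~\ref{sec:condition} and~\ref{sec:lll}. The only result it quotes is the existential local lemma. Variables are used as they are given, with no approximation, no splitting into bits and no bound on their domains.

\paragraph{A stronger statement.}
Let $p$ bound the event probabilities of the input, $q$ those of the post-shattering instance, and $d$ the dependency degree. We need $12d^5p\le q$, where~\cite{GHMN26} needs $2(d+1)d^{6+\varepsilon}p<q$. Our pre-shattering phase takes $O(d^2)$ rounds, without the additive $O(\log^* n)$ that it costs in~\cite{FG17,GHMN26}.

\paragraph{What is inherited.}
The idea behind Lemma~\ref{lem:danger} is that of~\cite{GHMN26}, and it appears earlier as a martingale argument of Jain, Pham and Vuong~\cite{JPV21}. We shorten this step but do not replace it. The rejection rule was suggested by Davies~\cite{Dav23}. Our contribution is to show that the two fit together, and that the result is a complete proof with very little else.

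\subsection{Content of the paper}
Section~\ref{sec:overview} states the results, outlines the argument and reviews earlier work. Section~\ref{sec:condition} contains the combinatorial step. Section~\ref{sec:lll} describes the algorithm, analyzes it and proves the theorems.

\section{Technical Overview}\label{sec:overview}

\subsection{The Theorem}

Write $\Det_{d,q}(N)$ for the number of deterministic \LOCAL\ rounds needed to solve LLL instances with at most $N$ events, dependency degree at most $d$ and event probabilities at most $q$. As usual in a post-shattering phase, the events keep the identifiers they have in the original network. The main theorem of~\cite{GHMN26} has a simple form and a technical form.

\begin{theorem}[\cite{FG17,GHMN26}]\label{thm:main}
Let $d\ge1$. An LLL instance with $n$ events can be solved with high probability in $O(d^2)+\Det_{d,q}(\poly\log n)$ rounds in each of the following cases:
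\begin{enumerate}
\item[(i)] $8pd^9<1$ and $q=\frac1{3(d+1)}$;
\item[(ii)] $2(d+1)d^{6+\varepsilon}p<q<\frac1{e(d+1)}$, for a constant $\varepsilon>0$.
\end{enumerate}
\end{theorem}

We obtain both from the following statement.

\begin{theorem}\label{thm:strong}
Let $d\ge2$, $0<q<\frac1{e(d+1)}$ and $12d^5p\le q$. For every constant $c>0$, an LLL instance with $n$ events can be solved with probability at least $1-n^{-c}$ in $O(d^2)+\Det_{d,q}\big(O(\log^{5/2}n)\big)$ rounds.
\end{theorem}

\subsection{Our Approach (Informal)}

All unset variables will lie close to a random set $Z$ of events. Following the template of~\cite{GHMN26}, we split the proof in two.
\begin{enumerate}
\item[(A)] A fixed set of pairwise non-adjacent events is exponentially unlikely to lie in $Z$.
\item[(B)] A large cluster of $Z$ contains such a set, and there are few candidates for it.
\end{enumerate}

The obstacle on the way to (A) is that one draw can raise the probability of an event from almost $0$ to $1$. Fair coins are introduced in~\cite{GHMN26} to limit these jumps. We allow the jump and discard the value that caused it. This biases the values that are kept. However, the values that are \emph{drawn}, kept or not, are unbiased. If no event receives a new value after one of its values has been discarded, then every decision about it is based on all of its drawn values. The analysis can therefore ignore the discarding altogether.

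The variables are processed in the order of a distance-$2$ coloring. This coloring may be partial, because we can put the uncolored events in $Z$. A few random trials are enough to find it.

\subsection{Related work}

Shattering goes back to Beck~\cite{Beck91}, and the witnesses in (B) are a variant of the trees of Alon~\cite{Alon91}. Molloy and Reed~\cite{MR98} sampled variables one at a time and undid harmful choices. Pach and Tardos~\cite{PT09} observed that undoing invalidates that analysis. Fischer and Ghaffari~\cite{FG17} parallelized the sampling with a distance-$2$ coloring, and Rozho\v{n}~\cite{Roz24} presents a bit-by-bit version of their algorithm. Random color trials are standard; see~\cite{Joh99}.

Davies~\cite{Dav23} remarks in a footnote that undoing can be made sound by freezing every event that contains the undone variable. This is the rule we analyze. His own, faster algorithm applies it to blocks of variables under a stronger criterion, and its shattering step uses a lemma that is refuted in~\cite{GHMN26}.

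Jain, Pham and Vuong~\cite{JPV21} prove (A) for a sequential process that never undoes a choice. Their loss is $d^3$, against our $d^5$, but they also lose a factor equal to the domain size.

Flin, Ghaffari, Halld\'orsson, Maus and Nolin~\cite{FGHMN26} solve LLL in $\poly(\log\log n)$ rounds for all degrees when $pd^{1000}<1$. Their result does not imply Theorem~\ref{thm:main}, and its proof uses the Fischer--Ghaffari theorem.

\subsection{Notation}

For a graph $H$, the graph $H^k$ joins distinct nodes whose distance in $H$ is at most $k$, and $H^k[Z]$ is its subgraph induced by $Z$. Distances and independent sets always refer to $H$. If $H$ has maximum degree at most $d$, then each node has at most $d\sum_{i<k}(d-1)^i\le d^k$ other nodes within distance $k$. We write $[k]=\{1,\dots,k\}$, and logarithms are binary.

\section{A Shattering Condition}\label{sec:condition}

We begin with (B). A single greedy search both finds the witness and encodes it.

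\begin{lemma}\label{lem:shatter}
Let $H$ have $n$ nodes and maximum degree at most $d$, where $d\ge2$, and let $t\ge2$ be an integer. Let $Z$ be a random set of nodes such that
\begin{equation}\label{eq:A}
\Pr[T\subseteq Z]\le(6d^5)^{-|T|}\qquad\text{for every independent set }T.
\end{equation}
With probability at least $1-n2^{-t}$, each component of $H^4[Z]$ lies within distance $1$ of a set that has fewer than $t$ nodes and is connected in $H^5$.
\end{lemma}

\begin{proof}
For $s\in Z$, grow a list $T(s)$ that starts with $s$. Take its members in turn, including those appended on the way. For each member, scan the at most $d^5$ other nodes within distance $5$ of it, in order of identifier. Append each scanned node of $Z$ that is neither in the list nor adjacent to a member. The list is independent, and it is connected in $H^5$.

At the end, a node of $Z$ within distance $5$ of $T(s)$ is within distance $1$ of it. So if a node of $Z$ is within distance $1$ of $T(s)$, then so are its neighbors in $H^4[Z]$. Hence the whole component of $s$ is within distance $1$ of $T(s)$.

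Suppose that $T(s)$ has at least $t$ members. For each of the members $2,\dots,t$, record the pair $(j,k)\in[t]\times[d^5]$ such that it was appended as the $k$th node scanned around the $j$th member. These pairs arise in increasing lexicographic order, so $s$ and the set of pairs determine the first $t$ members. Thus $Z$ contains one of at most
\[
n\binom{td^5}{t-1}\le n\,d^{5(t-1)}\,\frac{t^t}{t!}\le n(ed^5)^t
\]
independent sets of size $t$, from a family that does not depend on $Z$. By~\eqref{eq:A}, this has probability at most $n(e/6)^t\le n2^{-t}$.
\end{proof}

\section{The LLL Algorithm: Shattering Analysis}\label{sec:lll}

\subsection{Definitions}

An LLL instance consists of finitely many independent variables, with arbitrary distributions, and $n$ bad events of probability at most $p$. Each event \emph{contains} a set of variables that determines it, and each variable is contained in some event. The dependency graph $H$ joins two events that contain a common variable, and has maximum degree at most $d$. A \emph{solution} is an assignment under which no bad event occurs. The local lemma~\cite{EL75,AS16} states that one exists if $ep(d+1)\le1$.

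In the \LOCAL\ model, the events are processors with unique identifiers that communicate over $H$, with unbounded messages and local computation. Each knows the parameters and its own event, and outputs values for its variables. The \emph{marginal} of an event under a partial assignment is its probability when the unset variables are drawn independently from their distributions.

\subsection{The Algorithm}

Assume the hypotheses of Theorem~\ref{thm:strong}, and put $\rho=1/(12d^5)$, so that $p/q\le\rho$. The pre-shattering phase has two steps.

\paragraph{Step 1: coloring.}
Repeat the following trial $\lceil\log(1/\rho)\rceil$ times. Each uncolored event picks a uniformly random color in $[2d^2]$. It takes this color unless another event within distance $2$ already has it, or has a smaller identifier and picked it in this trial.

\paragraph{Step 2: sampling.}
List the variables of the colored events, color by color and event by event, each at its first appearance only. Go through the list and treat each variable $x$ as follows.
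\begin{itemize}
\item If $x$ shares an event with a rejected variable, \emph{skip} $x$.
\item Otherwise \emph{draw} a value for $x$, and compute the marginals of the events containing $x$ under this value and the values kept so far. If all are at most $q$, \emph{keep} the value. If not, \emph{reject} $x$, leaving it unset, and call the events whose marginal exceeded $q$ \emph{dangerous}.
\end{itemize}

\paragraph{The post-shattering instance.}
It consists of the unset variables and the events that contain them, with the kept values substituted. Two of its events are adjacent if they share an unset variable. Let $Z$ be the set of events that are uncolored or dangerous.

\begin{lemma}\label{lem:residual}
The post-shattering instance has dependency degree at most $d$ and event probabilities at most $q$, and no event outside it occurs. Each of its components lies within distance $2$ of a single component of $H^4[Z]$.
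\end{lemma}

\begin{proof}
Its dependency graph is a subgraph of $H$. All marginals start at most $p\le q$, and a value is kept only if they stay at most $q$. An event with no unset variable has marginal $0$ or $1$, hence $0$.

For each unset variable $x$, there is an event $z(x)\in Z$ within distance $2$ of every event containing $x$. Indeed, if $x$ is unlisted or rejected, then it is contained in an event of $Z$. If $x$ is skipped, then it shares an event with a rejected variable, and that variable is contained in a dangerous event. Consequently, $z(x)$ and $z(y)$ are at distance at most $4$ whenever $x$ and $y$ share an event. So the unset variables of one component are all mapped by $z$ into one component of $H^4[Z]$.
\end{proof}

\subsection{Shattering Analysis}

We now prove (A), treating the two kinds of events in $Z$ separately.

\begin{lemma}\label{lem:color}
For every set $U$ of events, $\Pr[\text{all events of $U$ are uncolored}]\le\rho^{|U|}$.
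\end{lemma}

\begin{proof}
Reveal the picks trial by trial, and within a trial in increasing order of identifier. Just before the pick of an event is revealed, the colors it may not take are determined. There are at most $d^2$ of them, one for each other event within distance $2$. So each pick fails with probability at most $1/2$, given all earlier picks. For $U$ to stay uncolored, all $|U|\lceil\log(1/\rho)\rceil$ of its picks must fail.
\end{proof}

\begin{lemma}\label{lem:danger}
Fix the outcome of Step~1. For every independent set $T$,
\[
\Pr[\text{all events of $T$ are dangerous}]\le(p/q)^{|T|}.
\]
\end{lemma}

\begin{proof}
Sample two full assignments $X$ and $X'$ independently from the product distribution, and let the algorithm use $X(x)$ when it draws $x$. Define
\[
Y(x)=\begin{cases}X(x)&\text{if $x$ is drawn, whether kept or rejected,}\\ X'(x)&\text{otherwise.}\end{cases}
\]
Order the variables as in the list, with the unlisted ones last. Whether $x$ is drawn depends only on earlier variables. So, given $X$ and $X'$ on all earlier variables, $Y(x)$ has the distribution of $x$. Hence $Y$ has the product distribution. The events of $T$ contain disjoint sets of variables, so they all occur under $Y$ with probability at most $p^{|T|}$.

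Suppose that an event $A$ becomes dangerous when $x$ is drawn. No earlier variable of $A$ was rejected, or else $x$ would have been skipped. No later variable of $A$ is drawn, since it shares $A$ with $x$. Thus the drawn values in $A$ are exactly those under which its marginal exceeded $q$.

Now fix any $X$ for which all events of $T$ are dangerous. Over the choice of $X'$, each of them occurs under $Y$ with probability more than $q$, and they do so independently. Therefore
\[
q^{|T|}\cdot\Pr[\text{all events of $T$ are dangerous}]\le\Pr[\text{all events of $T$ occur under $Y$}]\le p^{|T|}.\qedhere
\]
\end{proof}

For an independent set $T$, we sum over the set $U$ of its uncolored events and apply the two lemmas:
\begin{equation}\label{eq:seeds}
\Pr[T\subseteq Z]\le\sum_{U\subseteq T}\rho^{|U|}(p/q)^{|T|-|U|}\le(2\rho)^{|T|}=(6d^5)^{-|T|}.
\end{equation}

\subsection{Distributed LLL: Proof of the Theorems}

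\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Step~1 takes $O(\log d)$ rounds, and events that receive the same color are at distance at least $3$. In Step~2, treating the variables listed under an event $A$ requires only the state of the variables in $A$ and its neighbors. None of these belongs to another event with the color of $A$. So all events of one color can treat their variables in parallel, in $O(1)$ rounds, with the same result as the sequential process. Step~2 therefore takes $O(d^2)$ rounds.

Let $t=\lceil(c+1)\log n\rceil$, where we may assume $n\ge2$. By~\eqref{eq:seeds} and Lemmas~\ref{lem:shatter} and~\ref{lem:residual}, the following holds with probability at least $1-n^{-c}$: each component of the post-shattering instance lies within distance $3$ of a set that has fewer than $t$ events and is connected in $H^5$. It then has at most $t(d^3+1)$ events, and any two of them are at distance at most $5(t-2)+6<5t$ in $H$. The components share no unset variables, so we solve them in parallel.

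If $d^2\le\log n$, each component has $O(\log^{5/2}n)$ events, and we run the deterministic algorithm on it. If $d^2>\log n$, the event of smallest identifier in each component collects the component, chooses a solution and sends it back. This takes $O(t)=O(d^2)$ rounds, and a solution exists because $eq(d+1)<1$. In both cases, Lemma~\ref{lem:residual} shows that the new values and the kept values together solve the original instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d=1$, each component of $H$ has at most two events, each of probability less than $1/2$. It has a solution, which it finds in $O(1)$ rounds. If $d\ge2$, then $8d^9\ge12d^5\cdot3(d+1)$ and $2(d+1)d^{6+\varepsilon}\ge12d^5$. So both (i) and (ii) imply the hypotheses of Theorem~\ref{thm:strong}.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:danger} uses two facts: whether a variable is drawn depends only on earlier variables, and a dangerous event has marginal at least $q$ under its drawn values. Both hold for the Fischer--Ghaffari algorithm as presented in~\cite{GHMN26}. There, an event with a frozen variable is within distance $1$ of a dangerous event. Given $k$ events at pairwise distance at least $4$, there are at most $(d+1)^k$ ways to choose one event within distance $1$ of each, and every such choice is an independent set. So all $k$ have a frozen variable with probability at most $((d+1)p/q)^k$. This recovers the separated-set bound of~\cite{GHMN26} for that algorithm as well.
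\end{remark}

\begin{thebibliography}{99}

\bibitem{Alon91}
N.~Alon.
A parallel algorithmic version of the local lemma.
\emph{Random Structures \& Algorithms}, 2(4), 1991.

\bibitem{AS16}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}, Chapter~5.
Wiley, 4th edition, 2016.

\bibitem{Beck91}
J.~Beck.
An algorithmic approach to the Lov\'asz local lemma.~I.
\emph{Random Structures \& Algorithms}, 2(4), 1991.

\bibitem{CP19}
Y.-J. Chang and S.~Pettie.
A time hierarchy theorem for the LOCAL model.
\emph{SIAM Journal on Computing}, 48(1), 2019.

\bibitem{Dav23}
P.~Davies.
Improved distributed algorithms for the Lov\'asz local lemma and edge coloring.
In \emph{SODA}, 2023. arXiv:2208.08701.

\bibitem{EL75}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, 1975.

\bibitem{FG17}
M.~Fischer and M.~Ghaffari.
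Sublogarithmic distributed algorithms for Lov\'asz local lemma, and the complexity hierarchy.
In \emph{DISC}, 2017. arXiv:1705.04840.

\bibitem{FGHMN26}
M.~Flin, M.~Ghaffari, M.~M. Halld\'orsson, Y.~Maus, and A.~Nolin.
LOCAL LLL in $\poly(\log\log n)$ rounds.
arXiv:2610.17133, 2026.

\bibitem{GHMN26}
M.~Ghaffari, M.~M. Halld\'orsson, Y.~Maus, and A.~Nolin.
Robust shattering arguments.
arXiv:2606.27847, 2026.

\bibitem{JPV21}
V.~Jain, H.~T. Pham, and T.~D. Vuong.
Towards the sampling Lov\'asz local lemma.
In \emph{FOCS}, 2021. arXiv:2011.12196.

\bibitem{Joh99}
\"O.~Johansson.
Simple distributed $\Delta+1$-coloring of graphs.
\emph{Information Processing Letters}, 70(5), 1999.

\bibitem{MR98}
M.~Molloy and B.~Reed.
Further algorithmic aspects of the local lemma.
In \emph{STOC}, 1998.

\bibitem{PT09}
J.~Pach and G.~Tardos.
Conflict-free colourings of graphs and hypergraphs.
\emph{Combinatorics, Probability and Computing}, 18(5), 2009.

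\bibitem{Roz24}
V.~Rozho\v{n}.
Invitation to local algorithms.
arXiv:2406.19430, 2024.

\end{thebibliography}

\end{document}
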